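\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hDel}{\widehat{\Delta}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An orthogonal basis and the scattering matrix for\\
Calogero models with inverted harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Calogero models in a repulsive harmonic potential. For the
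$B_N$-type model we show that Jack functions of complex degree, evaluated at
Dunkl-type operators, give a complete orthogonal system of eigenfunctions.
The wavefunctions, their norms and the scattering phase are found explicitly.
For the $A_{N-1}$-type model, in which the particles can tunnel, we compute
the $2^N\times 2^N$ matrix that connects incoming and outgoing states.
The results hold for every $N$ and every coupling $\beta>0$.
\end{abstract}

\section{Introduction}
The Calogero model \cite{Cal} and its relatives attached to Weyl groups
\cite{OP} are among the few interacting many-body systems whose eigenstates
can be written down. We consider the Hamiltonians of types $A_{N-1}$ and $B_N$,
\begin{align}
H_A&=\frac12\sum_{j=1}^N\Big(-\frac{\pa^2}{\pa x_j^2}+\omega^2x_j^2\Big)
 +\sum_{j<k}\frac{\beta(\beta-1)}{(x_j-x_k)^2},\label{HA}\\
H_B&=H_A+\sum_{j<k}\frac{\beta(\beta-1)}{(x_j+x_k)^2}
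 +\frac12\sum_{j=1}^N\frac{\gamma(\gamma-1)}{x_j^2},\label{HB}
\end{align}
with $\beta>0$, $\gamma\ge0$ and real $\omega^2$. Wavefunctions have the form
$\phi_0f$, where $f$ is invariant under the Weyl group and
\beq
\phi_0^{(A)}=\prod_{j<k}|x_j-x_k|^\beta,\qquad
\phi_0^{(B)}=\prod_{j<k}|x_j^2-x_k^2|^\beta\prod_j|x_j|^\gamma .
\eeq

For $\omega^2>0$, the generalized Hermite and Laguerre polynomials give
orthogonal eigenbases \cite{BF,vD}. Kakei \cite{KaA,KaB} obtained these bases
by substituting Dunkl-type creation operators into the Jack polynomials.
The theory has since been extended to non-symmetric states and to other
reflection groups \cite{BF2,Ro,DO}. For $\omega=0$ the models are diagonalized
by the Dunkl transform \cite{dJ}.

Much less is known for $\omega^2<0$, where the particles scatter on a parabolic
barrier. The one-particle problem is classical \cite{Ke}; see \cite{AP} for a
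recent account. At $\beta=1$, (\ref{HA}) describes the free fermions of the
$c=1$ matrix model. Their scattering can be computed as a Fourier transform
between the light-cone variables $x\pm p$ \cite{AKK}, and we shall use this
idea. For general $\beta$, a canonical transformation to decoupled inverted
oscillators is given in \cite{neg}, but we know of no orthogonal eigenbasis
and no formula for the tunnelling amplitudes.

The closest results in harmonic analysis are the Laplace transform identities
of Brennecken and R\"osler \cite{BR} and Brennecken's functional equation for
a one-parameter family of zeta distributions of type $B$ \cite{Br}. Both come
from analysis on the positive orthant, whereas tunnelling mixes the orthants.
To our knowledge, formulas of the latter kind have been available only at the
special values of $\beta$ that arise from Jordan algebras \cite{Sa,SF,Na}.

On invariant functions the gauge-transformed Hamiltonians read
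\beq
\tH=\phi_0^{-1}\circ H\circ\phi_0=\frac12\sum_{j=1}^N(-D_j^2+\omega^2x_j^2),
\eeq
where $D_j$ are the Dunkl operators. Our aim is to remove the restriction
$\omega^2>0$ from Kakei's theorem \cite{KaB}. After rescaling we may take
$\omega=-i$. We shall prove that his operator formula, with Jack functions of
complex degree in place of Jack polynomials, gives a complete orthogonal
system for the $B_N$-type model. The wavefunctions, the spectral measure and
the scattering phase are (\ref{Psi}), (\ref{Parseval}) and (\ref{SB}).
For the $A_{N-1}$-type model the construction gives $2^N$ incoming and $2^N$
outgoing states for each set of distinct one-particle energies. We shall show
that they are connected by the matrix (\ref{SA}), which is a product of
one-particle amplitudes and a constant phase depending on $\beta$.

\section{Dunkl operators and Jack functions}
For $x\in\C^N$ we write $\tr x=\sum x_j$, $\det x=\prod x_j$ and
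$\|x\|=\max|x_j|$, and $x^\rev$ is $x$ in reversed order. Expressions such as
$x+1$, $1/x$, $x^2$ and $x>0$ are understood componentwise. Powers take their
principal values, $\det x^\sigma=\prod x_j^\sigma$, and $t_+^\sigma$ equals
$t^\sigma$ for $t>0$ and $0$ otherwise. For $\la\in\C^N$ we put
\begin{gather*}
\kappa=1+\beta(N-1),\qquad \rho_j=\tfrac{\beta}{2}(N+1-2j),\\
\ell_j=\la_j+\beta(N-j),\qquad \Gamma_N(\la)=\prod_{j=1}^N\Gamma(\ell_j+1).
\end{gather*}
The letter $\mu$ always denotes a partition.

We first collect the known facts that we need. Let $s_{jk}$ exchange $x_j$ and
$x_k$, and let $t_j$ change the sign of $x_j$. The Dunkl operators \cite{Du}
and the Cherednik operators are
\begin{align*}
D_j^{(A)}&=\frac{\pa}{\pa x_j}+\beta\sum_{k\ne j}\frac{1-s_{jk}}{x_j-x_k},\\
D_j^{(B)}&=D_j^{(A)}+\beta\sum_{k\ne j}\frac{1-t_jt_ks_{jk}}{x_j+x_k}
 +\gamma\frac{1-t_j}{x_j},\\
\hD_j^{(A)}&=x_jD_j^{(A)}+\beta\sum_{k<j}s_{jk},\qquad
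\hD_j^{(B)}=x_jD_j^{(B)}+\beta\sum_{k<j}(1+t_jt_k)s_{jk}.
\end{align*}
Put $\hDel(\xi)=\prod_j(\xi+\hD_j)$. For a partition $\la$, let
$\Phi_\la=J_\la/J_\la(1,\dots,1)$ be the normalized Jack polynomial with
parameter $1/\beta$. It satisfies \cite{KaB,Mac}
\begin{gather}
\hDel^{(A)}(\xi)\,\Phi_\la(x)=\prod_j(\xi+\ell_j)\,\Phi_\la(x),\label{eigA}\\
\hDel^{(B)}(\xi)\,\Phi_\la(x^2/2)=\prod_j(\xi+2\ell_j)\,\Phi_\la(x^2/2),
 \label{eigB}\\
\det x\;\Phi_\la=\Phi_{\la+1},\qquad
\Phi_\la(1/x)=\det x^{-\la_1}\,\Phi_{\la_1-\la^\rev}(x),\label{shift}\\
e_r\Phi_\la=\sum_{|I|=r}\ \prod_{j\in I,\,k\notin I}
 \frac{\ell_j-\ell_k+\beta}{\ell_j-\ell_k}\;\Phi_{\la+1_I}.\label{Pieri}
\end{gather}
Here $e_r$ is the elementary symmetric polynomial and $1_I$ is the indicator
vector of $I\subset\{1,\dots,N\}$.

The Dunkl transform $\cF$ of either type has a symmetric kernel, is unitary on
$L^2(\phi_0^2\dd x)$ and preserves the Schwartz space \cite{dJ}. We normalize
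it by
\beq
\cF x_j=-iD_j\cF,\quad \cF D_j=-ix_j\cF,\quad
\cF e^{-\zeta|x|^2/2}=\zeta^{-\theta}e^{-|x|^2/2\zeta}\quad(\re\zeta>0),
\label{Frel}
\eeq
where $\theta=N/2+\deg\phi_0$. If $g$ is smooth with compact support, then
$\cF g$ is entire and
\beq
|\cF g(x)|\le C_n(1+\|x\|)^{-n}e^{C\|\im x\|}\qquad\text{for every }n.
\label{PW}
\eeq
All these operators act on distributions by transposition with respect to
$\phi_0^2\dd x$. On symmetric functions the transform of type $A$ is
\begin{gather*}
\cF g(x)=(2\pi)^{-N/2}\int_{\R^N}K(x,ip)\,g(p)\,\dd m_N(p),\\
\dd m_N(x)=\prod_{j=1}^N\frac{\Gamma(1+\beta)}{\Gamma(1+j\beta)}\;
V(x)^{2\beta}\dd x,\qquad V(x)=\prod_{j<k}|x_j-x_k|.
\end{gather*}
The kernel $K={}_0F_0=\sum_\mu k_\mu\Phi_\mu(x)\Phi_\mu(p)$ has coefficients
$k_\mu>0$. It is entire, positive for real arguments, and bounded by
$C\max_{w\in S_N}|e^{x\cdot wp}|$, and $K(x,p+\zeta)=e^{\zeta\tr x}K(x,p)$ for
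$\zeta\in\C$. Finally,
\beq
\int_{x>0}K(x,-p)\,\Phi_\la(x)\,\dd m_N(x)=\Gamma_N(\la)\,\Phi_{\la+\kappa}(1/p)
\qquad(\re p>0)
\label{Lap}
\eeq
for $\la=\mu+\sigma$ with $\sigma>-1$, where
$\Phi_{\mu+\sigma}=\det x^\sigma\Phi_\mu$. This was conjectured by Macdonald
\cite{Mac2} and is proved in \cite{BR}; see also \cite{BF,BF2}.

We now extend $\Phi_\la$ to complex $\la$ and to arguments of both signs.
Given $x\in\R^N$, choose $w$ on the simplex $w_j\ge0$, $\tr w=1$ with density
proportional to $\prod w_j^{\beta-1}$. Let $y\in\R^{N-1}$ consist of the zeros
of
\beq
\sum_jw_j\prod_{k\ne j}(z-x_k).\label{step}
\eeq
The $y_j$ interlace the $x_j$. For distinct $x_j$, the ordered $y_j$ have the
Dixon--Anderson density \cite{An}
\beq
\frac{\Gamma(N\beta)}{\Gamma(\beta)^N}\,V(y)V(x)^{1-2\beta}
\prod_{j,k}|x_j-y_k|^{\beta-1}.\label{DA}
\eeq
Repeating this step independently, we obtain
$x=x^{(N)},x^{(N-1)},\dots,x^{(1)}$, and we set $d_m=\det x^{(m)}$.
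Okounkov and Olshanski \cite[\S6]{OO} proved that the expectation
$\E\,\Phi_\mu(y)$ equals $\Phi_\mu(x)$ when $\mu_N=0$. By (\ref{shift}), the
Jack polynomials are therefore exactly the moments of the bounded random vector
$(d_1,\dots,d_N)$:
\beq
\Phi_\mu(x)=\E\prod_{m=1}^Nd_m^{\,\mu_m-\mu_{m+1}}\qquad(\mu_{N+1}=0).
\label{mom}
\eeq
For $\ep\in\{\pm1\}^N$ we define the {\it signed Jack functions} by
\beq
\Phi_{\la,\ep}(x)=\E\prod_{m=1}^N(\ep_1\cdots\ep_md_m)_+^{\la_m-\la_{m+1}}
\qquad(\la_{N+1}=0).\label{def}
\eeq
They are continuous and polynomially bounded in $x$ if
\beq
\re\la_1>\dots>\re\la_N>0.\label{dom}
\eeq
On the set $\det x\ne0$ the last inequality is not needed, and there we have
\begin{align}
\Phi_{\la,\ep}(x)&=\E\big[(\ep_Nu)_+^{\la_N}\Phi_{\la',\ep'}(y)\big],
 \qquad u=\det x/\det y,\label{rec}\\
\Phi_{\la,\ep}(1/x)&=\Phi_{-\la^\rev,\ep^\rev}(x).\label{inv}
\end{align}
Here $\la'$ and $\ep'$ are obtained by deleting the last component.
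Equation (\ref{rec}) restates the definition. To get (\ref{inv}), note that
the vector $(d_m)_m$ formed from $1/x$ and the vector $(d_{N-m}/d_N)_m$ formed
from $x$, with $d_0=1$, have the same moments by (\ref{shift}) and
(\ref{mom}). Hence they have the same law.

For $x>0$ and $\ep=(1,\dots,1)$, (\ref{def}) makes sense for every $\la$, and
we denote it by $\Phi_\la(x)$. This is the known integral for the
Heckman--Opdam function $F$ (cf.\ \cite{BG}):
\beq
\Phi_\la(x)=F_{\la+\rho}(\log x).\label{HO}
\eeq
Indeed, both sides are entire in $\la$, are bounded by $Ce^{C\|\re\la\|}$ and
agree on partitions \cite{Op,BR}, so Carlson's theorem applies. In particular
$\Phi_\la$ is symmetric in $\la+\rho$ and extends holomorphically to $\re x>0$
\cite[\S2]{BR}.

Formula (\ref{mom}) lets us transfer identities from polynomials to signed
Jack functions. On monomials in $d$, the number $\ell_j$ is the eigenvalue of
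$\sum_{m\ge j}d_m\pa/\pa d_m+\beta(N-j)$. Thus (\ref{eigA}) and (\ref{eigB})
have the form
\beq
\sum_nT_n\,\E\big[(Q_nP)(d_1,\dots,d_N)\big]=0
\quad\text{for all polynomials }P.\label{transfer}
\eeq
The sum is finite, the $T_n$ are polynomials in $x_j$, $D_j$ and reflections,
and the $Q_n$ are differential operators with polynomial coefficients. The
$d_m$ are bounded when $x$ is bounded. By the Weierstrass theorem, any identity
(\ref{transfer}) therefore holds in the sense of distributions for all $P$ with
sufficiently many continuous derivatives. This covers (\ref{def}) when all
$\re(\la_m-\la_{m+1})$ are large, and other $\la$ are reached by analytic
continuation.

Our main tool is a recursion for the kernel $K$. For a symmetric function $f$,
let $f(y,r,\alpha)$ be its value at the eigenvalues $x$ of the matrix
\beq
\begin{pmatrix}\mathrm{diag}(y)&\sqrt r\\ \sqrt r^{\,T}&\alpha\end{pmatrix},
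\qquad y,r\in\C^{N-1},\quad\alpha\in\C.\label{arrow}
\eeq
The $e_k(x)$ are polynomials in $(y,r,\alpha)$, and
$\det x/\det y=\alpha-\sum r_j/y_j$. For fixed distinct real $y_j$, the
ordered interlacing $x$ correspond bijectively to $r\ge0$, $\alpha\in\R$. One
has $r_j=\prod_k|y_j-x_k|/\prod_{k\ne j}|y_j-y_k|$, and Cauchy's determinant
gives $\dd r\,\dd\alpha=V(x)V(y)^{-1}\dd x$. Hence (\ref{DA}) is equivalent to
\begin{gather}
\int f(x)\,\E[\psi(y,u)]\,\dd m_N(x)
 =\iint(\cR f)(y,u)\,\psi(y,u)\,\dd u\,\dd m_{N-1}(y),\label{int}\\
(\cR f)(y,u)=\int_{r>0}f\Big(y,r,u+\sum_j\frac{r_j}{y_j}\Big)\dd_\beta r,
\qquad\dd_\beta r=\prod_j\frac{r_j^{\beta-1}\dd r_j}{\Gamma(\beta)},\notag
\end{gather}
for $\psi$ symmetric in $y$. Note that $x>0$ if and only if $y>0$ and $u>0$.

Apply the step (\ref{step}) to $x=1/p$, and write the resulting pair $(y,u)$ as
$(1/p',1/\tau)$. Then $\tau=\sum w_jp_j$, and $p'$ consists of the zeros of
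$\sum_jw_jp_j\prod_{k\ne j}(z-p_k)$. We use these formulas also for complex
$p$. We claim that
\beq
\cR[K(\cdot,-p)](y,u)=\det y^\beta\;
\E\big[\tau^{1-\kappa}e^{-\tau u}K(y,-p')\big]\label{ker}
\eeq
for $y>0$, $u>0$ and $\re p>0$, with the kernel in $N-1$ variables on the
right.

Both sides are holomorphic in $p$, so we may take $p>0$. They are then
continuous and bounded by $C\det y^\beta e^{-(\tr y+u)\min p_j}$. Multiply them
by $u^\sigma\det y^\sigma\Phi_\mu(y)$, where $\sigma>0$ and $\mu_N=0$, and
integrate over $\dd u\,\dd m_{N-1}$. By (\ref{int}) and (\ref{Lap}) the left
side gives $\Gamma_N(\la)\Phi_{\la+\kappa}(1/p)$ with $\la=\mu+\sigma$. By
(\ref{Lap}) in $N-1$ variables the right side gives
\beq
\Gamma(\la_N+1)\,\Gamma_{N-1}(\la'+\beta)\;
\E\big[\tau^{-\la_N-\kappa}\Phi_{\la'+\kappa}(1/p')\big],\label{comp}
\eeq
which is the same by (\ref{rec}). A measure with exponential tails is
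determined by its moments. So for each $y$ the two sides of (\ref{ker}) have
the same Mellin transform in $u$, and (\ref{ker}) follows.

We can now multiply (\ref{ker}) by $u^{\la_N}\Phi_{\la'}(y)$ and repeat the
computation (\ref{comp}). Induction on $N$ shows that (\ref{Lap}) holds
whenever all $\re\ell_j>-1$. The integral converges absolutely, because the
integrands are positive for real $\la$ and $p$, and
$|\Phi_\la|\le\Phi_{\re\la}$.

\section{$B_N$-type Calogero model}
From now on $\omega=-i$. For both types, the creation and annihilation
operators are replaced by
\beq
A_j^\pm=\frac1{\sqrt2}(x_j\mp iD_j),\qquad
\tH=-\frac12\sum_j(A_j^+A_j^-+A_j^-A_j^+).
\eeq
The role of Kakei's isomorphism of Fock spaces is played by a fractional Dunkl
transform (cf.\ the Mehler formula in \cite{Ro}),
\beq
(Uf)(x)=(1+i)^\theta e^{-i|x|^2/2}\;
\cF\big[e^{-i|x|^2/2}f\big](\sqrt2\,x).\label{U}
\eeq
This operator is unitary and preserves the Schwartz space. Its kernel is
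symmetric, so $U^{-1}\bar f=\overline{Uf}$. From (\ref{Frel}) we find
\beq
Ux_j=A_j^+U,\qquad UD_j=-iA_j^-U,\qquad
\tH U=-iU\Big(\sum_jx_j\frac{\pa}{\pa x_j}+\theta\Big).\label{Urel}
\eeq
Thus $\tH$ is conjugate to the generator of dilations, and it is essentially
self-adjoint on the Schwartz space. Moreover $U$ fixes $e^{-|x|^2/2}$, and
$U(x_j-D_j)=e^{i\pi/4}(x_j-D_j)U$. The same is true of $\cF$ with $i$ in place
of $e^{i\pi/4}$. The operators $x_j-D_j$ generate a dense subspace from the
Gaussian, so
\beq
U^2=\cF.\label{U2}
\eeq

The commuting integrals of $\tH$ are the coefficients of
$\hDel_{\rm c}(\xi)=U\hDel(\xi)U^{-1}$. For the $B_N$-type model,
\beq
\hDel_{\rm c}(\xi)=\prod_j\Big(\xi-iA_j^+A_j^-
 +\beta\sum_{k<j}(1+t_jt_k)s_{jk}\Big),
\eeq
which is the generating function of \cite{KaB} continued to $\omega=-i$.
We introduce two vacua $|0\rangle_\pm=U^{\pm1}1=(1\mp i)^\theta
e^{\pm i|x|^2/2}$. For a polynomial $f$, (\ref{Urel}) and its complex conjugate
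give
\beq
f(A^\pm)|0\rangle_\pm=U^{\pm1}f.\label{calc}
\eeq
For a tempered distribution $f$ we take (\ref{calc}) as the definition of the
left side. In the Heisenberg picture $A_j^\pm(t)=e^{\pm t}A_j^\pm$, and
$x_j=(A_j^++A_j^-)/\sqrt2$. So $A^+$ governs the positions at late times and
$A^-$ at early times. As in \cite{AKK}, we call the states (\ref{calc})
outgoing and incoming, respectively.

We now specialize to type $B_N$, and put
\beq
z=x^2/2,\qquad a=\gamma-\tfrac12,\qquad b=a+\kappa,\qquad
c=\tfrac12(a+1)>0.
\eeq
Then $\theta=Nb$. For invariant functions, $\int fg\,\phi_0^2\dd x$ is a
constant multiple of
\beq
\langle f,g\rangle=\int_{z>0}fg\,\det z^a\,\dd m_N(z).
\eeq
Suppose that all $\re\ell_j>-a-1$. By (\ref{Lap}) the homogeneous function
$\Phi_\la(z)$ is locally integrable for this measure. It is therefore a
tempered distribution, holomorphic in $\la$, and it satisfies (\ref{eigB}).
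Hence $\Phi_\la((A^+)^2/2)|0\rangle_+$ is a joint eigenfunction of the
integrals.

To compute it we expand $\Phi_\la$ at the point $(1,\dots,1)$ and define
\beq
\Phi_\la(1+z)=\sum_\mu\binom\la\mu\Phi_\mu(z),\qquad
L_\la(z)=\sum_\mu\binom\la\mu\frac{\Phi_\mu(-z)}{[b]_\mu},\label{L}
\eeq
where $[b]_\mu=\Gamma_N(\mu+a)/\Gamma_N(a)$. Expanding (\ref{def}) in powers of
the $d_m-1=O(\|z\|)$, we see that $\binom\la\mu$ is a polynomial in $\la$. So
it is given by the tableau formula \cite[(2.4), (3.8)]{OO}. With $J_\mu$ monic,
that formula bounds it by
$J_\mu(1,\dots,1)\prod_j(\|\la\|+\beta N)_{\mu_j}/\mu_j!$, which grows
polynomially in $\mu$ \cite[(6.4)]{OO}. Since
$|\Phi_\mu(z)|\le\|z\|^{\tr\mu}$, the series $L_\la$ is entire, and the sum of
the absolute values of its terms is at most $Ce^{C\|z\|}$. We claim that
\beq
\Phi_\la\big((A^+)^2/2\big)|0\rangle_+
=e^{-i\pi\tr\la/2}\,\frac{\Gamma_N(\la+a)}{\Gamma_N(a)}\,
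L_\la(-ix^2)\,|0\rangle_+ .\label{master}
\eeq

We test both sides against the Schwartz functions $g_p=K(z,-p)$, $\re p>0$.
On invariant functions the kernel of $\cF$ is a multiple of
$\sum_\mu k_\mu\Phi_\mu(z)\Phi_\mu(-z')/[b]_\mu$ \cite{BF,Br}. Termwise
integration by (\ref{Lap}) gives the known formula
$\cF g_p=\det p^{-b}g_{1/p}$, the constant being fixed at $p=1$. Hence
\[
Ug_p=(1+i)^{Nb}\det(p+i)^{-b}\,g_{i/v},\qquad
v=\frac{p+i}{p-i}=1+\frac{2i}{p-i}.
\]
Let all $p_j$ be real and large. By (\ref{Lap}) and homogeneity,
\beq
\langle U\Phi_\la,g_p\rangle=\langle\Phi_\la,Ug_p\rangle
=(1-i)^{Nb}e^{-i\pi\tr\la/2}\,\Gamma_N(\la+a)\det(p-i)^{-b}\,\Phi_\la(v).
\eeq
On the other hand, termwise integration of (\ref{L}) gives
\beq
\big\langle L_\la(-2iz)e^{i\tr z},g_p\big\rangle
=\Gamma_N(a)\det(p-i)^{-b}\,\Phi_\la(v).\label{testL}
\eeq
So the difference $X$ of the two sides of (\ref{master}) annihilates these
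$g_p$. Expanding in $p$ at a point $(p_0,\dots,p_0)$ with $p_0$ large, we find
that the invariant distribution $e^{-p_0|x|^2/2}X$ annihilates all polynomials.
It has Gaussian decay, so its Fourier transform is entire. Thus $X=0$, and
(\ref{master}) is proved.

We now choose $\la=i\nu-\rho-b/2$ with $\nu\in\R^N$. Then $\ell_j=i\nu_j-c$,
which lies in the allowed range. Put
\beq
\Psi_\nu(x)=L_\la(-ix^2)\,e^{i|x|^2/2},\qquad
\chi_\nu=\Phi_\la(z)=\det z^{-b/2}F_{i\nu}(\log z).\label{Psi}
\eeq
Equations (\ref{master}), (\ref{eigB}) and (\ref{Urel}) become
\begin{gather}
U\chi_\nu=Z(\nu)\Psi_\nu,\qquad
Z(\nu)=\frac{2^{Nb/2}}{\Gamma_N(a)}\prod_je^{\pi\nu_j/2}\,\Gamma(c+i\nu_j),
\label{Z}\\
\hDel_{\rm c}(\xi)\Psi_\nu=\prod_j(\xi+2i\nu_j-2c)\,\Psi_\nu,\qquad
\tH\Psi_\nu=2\tr\nu\;\Psi_\nu.\label{eigPsi}
\end{gather}
The function $\Psi_\nu$ is real. Indeed $\bar v=1/v$, so (\ref{inv}) and the
symmetry in $\nu$ give $\overline{\Phi_\la(v)}=\det v^b\,\Phi_\la(v)$. Hence
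(\ref{testL}) is real, and the uniqueness argument above applies to
$\im\Psi_\nu$. The complex conjugate of (\ref{Z}) is therefore
\beq
U^{-1}\chi_{-\nu}=\overline{Z(\nu)}\,\Psi_\nu.\label{Zbar}
\eeq

It remains to use Opdam's Plancherel theorem \cite[\S9]{Op} for the root system
$A_{N-1}$, together with the Fourier transform in $\log\det z$. In our notation
it states that $f\mapsto\langle f,\chi_{-\nu}\rangle$ extends to a unitary map
from the invariant square-integrable functions, with squared norm
$\langle f,\bar f\rangle$, onto the $L^2$-space of the measure
\[
\dd\varpi(\nu)=\prod_j\frac{\Gamma(\beta)}{2\pi\,\Gamma(j\beta)}\,
\prod_{j<k}\left|\frac{\Gamma(\beta+i\nu_j-i\nu_k)}{\Gamma(i\nu_j-i\nu_k)}
\right|^2\dd\nu,\qquad\nu_1>\dots>\nu_N.
\]
For an invariant Schwartz function $f$, (\ref{Zbar}) gives
$\overline{Z(\nu)}\langle f,\Psi_\nu\rangle=\langle U^{-1}f,\chi_{-\nu}\rangle$,
and the last integral converges absolutely. Since $U$ is unitary and $Z$ has no
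zeros, we arrive at our first result.

\medskip
{\it The joint eigenfunctions $\Psi_\nu$, $\nu_1>\dots>\nu_N$, form a complete
orthogonal system for the inverted $B_N$-type model. That is,
\beq
\langle f,\bar f\rangle=\int_{\nu_1>\dots>\nu_N}
|\langle f,\Psi_\nu\rangle|^2\,|Z(\nu)|^2\,\dd\varpi(\nu),\label{Parseval}
\eeq
and $f\mapsto\langle f,\Psi_\nu\rangle$ extends to a unitary map onto
$L^2(|Z|^2\dd\varpi)$. The outgoing state $U\chi_\nu$ equals the incoming state
$U^{-1}\chi_{-\nu}$ multiplied by
\beq
S(\nu)=\prod_{j=1}^N
\frac{\Gamma(\frac\gamma2+\frac14+i\nu_j)}{\Gamma(\frac\gamma2+\frac14-i\nu_j)}.
\label{SB}
\eeq}

By (\ref{eigPsi}) the joint spectrum of the integrals is simple. When $\la$ is
a partition, the series $L_\la$ terminates and is proportional to the
generalized Laguerre polynomial \cite{BF}. So the single expression
$L_\la(\omega x^2)e^{-\omega|x|^2/2}$ gives Kakei's basis at $\omega=1$ and
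ours at $\omega=-i$. The $D_N$-type model is covered as well. Its invariant
functions split into $B_N$-invariant ones and multiples of these by $\det x$,
and the two sectors are the cases $\gamma=0$ and $\gamma=1$.

\section{$A_{N-1}$-type Calogero model}
In the model (\ref{HA}) each particle may arrive and leave on either side of
the barrier, and all the functions $\Phi_{\la,\ep}$ are needed. By (\ref{U2}),
relating incoming and outgoing states amounts to computing
$\cF\Phi_{\la,\ep}$.

We first continue $\Phi_{\la,\ep}$ in $\la$. The relations
$[D_k,x_j]=-\beta s_{jk}$ ($k\ne j$) give, by induction on $m$,
$\hD_1\cdots\hD_m=x_1\cdots x_mD_1\cdots D_m$. For a partition $\la$,
(\ref{eigA}) at $\xi=0$ then shows that
$D_1\cdots D_N\Phi_\la=\prod_j\ell_j\,\Phi_{\la-1}$. Next let
$I=\{m+1,\dots,N\}$ with $1\le m<N$. The operator
$\prod_{j>m}\hDel(-\ell_j)$ kills every term of (\ref{Pieri}) with $r=N-m$
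except the one indexed by $I$.

In terms of the monomials (\ref{mom}), the shifts $\la\to\la-1$ and
$\la\to\la+1_I$ are multiplications by $1/d_N$ and $d_N/d_m$. They come with
the factors $\ell_N=d_N\pa/\pa d_N$ and
$\ell_m-\ell_{m+1}-\beta=d_m\pa/\pa d_m$, which cancel the denominators. Both
identities are thus of the form (\ref{transfer}), and we obtain
\begin{gather}
D_1\cdots D_N\,\Phi_{\la,\ep}=\prod_j\ep_j\ell_j\;\Phi_{\la-1,\ep},
\label{Cayley}\\
\prod_{j>m}\hDel(-\ell_j)\,\big(e_{N-m}\Phi_{\la,\ep}\big)
=\ep_{m+1}\cdots\ep_N\,b_m(\la)\,\Phi_{\la+1_I,\ep},\label{BS}\\
b_m(\la)=\prod_{k\le m<j}(\ell_k-\ell_j-\beta)
\prod_{j,k>m}(\ell_k-\ell_j+1).\notag
\end{gather}
These relations allow us to lower each $\la_m-\la_{m+1}$ by one. They continue
$\Phi_{\la,\ep}$ to a meromorphic family of tempered distributions on
$\la\in\C^N$. Poles can occur only where $\ell_j\in\Z$, or where
$\ell_j-\ell_k$ lies in $\Z$ or $\beta+\Z$ for some $j\ne k$. The eigenvalue
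equation (\ref{eigA}) holds for this family.

We shall prove the functional equation
\begin{gather}
\cF\Phi_{\la,\ep}=\sum_{\eta\in\{\pm1\}^N}
S_{\ep\eta}(\la)\,\Phi_{-\la^\rev-\kappa,\,\eta^\rev},\label{FE}\\
S_{\ep\eta}(\la)=\exp\Big(\frac{i\pi\beta}2\sum_{j<k}\ep_j\eta_k\Big)
\prod_{j=1}^N\frac{\Gamma(\ell_j+1)}{\sqrt{2\pi}}\,
e^{i\pi\ep_j\eta_j(\ell_j+1)/2}.\label{SA}
\end{gather}
The main step is to extend (\ref{ker}) from $y>0$ to $y$ with arbitrary signs.

Let $g$ be a smooth symmetric function with compact support in $\det p\ne0$,
and let $f=\cF g$. For $\tau\ne0$ put
\[
G_\tau(p')=\tau^{-2}|\det p'|^{-2(\kappa-\beta)}(\cR\tilde g)(1/p',1/\tau),
\qquad\tilde g(q)=|\det q|^{-2\kappa}g(1/q).
\]
Under $p=1/q$ one has $\dd m_N(p)=|\det q|^{-2\kappa}\dd m_N(q)$. So
(\ref{int}) says that
\beq
\int g(p)\,\E[\psi(p',\tau)]\,\dd m_N(p)
=\iint G_\tau(p')\,\psi(p',\tau)\,\dd\tau\,\dd m_{N-1}(p').\label{G}
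\eeq
A smooth symmetric function is a smooth function of the $e_k$ \cite{Gl}, so
$G_\tau(p')$ is smooth in $(\tau,p')$. On the support of
$(\cR\tilde g)(\cdot,u)$ the $y_j$ are bounded and $|\det y|\ge C^{-1}|u|^{-1}$.
Hence $G_\tau$ has compact support in $\det p'\ne0$, locally uniformly in
$\tau\ne0$. Also $G_\tau=0$ for large $|\tau|$, because $|\tau|\le\|p\|$.
We claim that
\beq
\int_\R e^{-i\tau u}(\cR f)(y,u)\,\dd u
=\sqrt{2\pi}\,\prod_{j=1}^{N-1}\Big(\frac{iy_j}\tau\Big)^\beta\,(\cF G_\tau)(y)
\label{slice}
\eeq
for all real $\tau\ne0$ and all real $y$ with $\det y\ne0$. The left side
converges absolutely as an integral over $(r,\alpha)$, since $f$ decreases
rapidly and $|x|^2=|y|^2+\alpha^2+2\tr r$.

Suppose first that $y>0$. Replace $p$ in (\ref{ker}) by $\delta-ip$ with
$\delta>0$, and let $p'_\delta$ be the corresponding $p'$. Multiplying by
$(2\pi)^{-N/2}e^{\delta u}g(p)$ and integrating, we get
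\begin{multline*}
e^{-\delta\tr y}\int_{r>0}f\Big(y,r,u+\sum_j\frac{r_j}{y_j}\Big)
e^{-\delta\sum r_j/y_j}\,\dd_\beta r\\
=\frac{\det y^\beta}{(2\pi)^{N/2}}\int g(p)\,
\E\big[(\delta-i\tau)^{1-\kappa}e^{i\tau u}K(y,-p'_\delta)\big]\,\dd m_N(p)
\end{multline*}
for $u>0$, where still $\tau=\sum w_jp_j$. Both sides are entire in $u$. For
the left side this follows from (\ref{PW}), because the eigenvalues of
(\ref{arrow}) satisfy $\|\im x\|\le|\im u|$. So the identity holds for all real
$u$. As $\delta\to0$, the left side tends to $\cR f$ in $L^1(\dd u)$. The right
side is the Fourier integral of a measure in $\tau$. Moreover
$K(y,-p'_\delta)\to K(y,ip')$ uniformly when $\tau$ stays away from $0$. Taking
Fourier transforms in $u$ and using (\ref{G}), we obtain (\ref{slice}) for
$y>0$.

For general $y$, put $h(y,r)=\int_\R f(y,r,\alpha)e^{-i\tau\alpha}\dd\alpha$.
For complex $y,r$ and real $\alpha$, the eigenvalues of (\ref{arrow}) satisfy
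$\|\im x\|\le C(\|y\|+\|r\|^{1/2})$ and $\tr x=\tr y+\alpha$. So (\ref{PW})
shows that $h$ is entire and that $|h|\le C\exp C(\|y\|+\|r\|^{1/2})$. For real
$y$ and $\zeta>0$, a change of variables gives
\[
\int_{r>0}h(y,r)\,e^{-\sum r_j/\zeta_j}\,\dd_\beta r
=\det\zeta^\beta\int_{r>0}h(y,\zeta r)\,e^{-\tr r}\,\dd_\beta r.
\]
Both sides are holomorphic for $\re\zeta>0$ and continuous up to nonzero
imaginary $\zeta_j$. At $\zeta=iy/\tau$ the left side is the left side of
(\ref{slice}), and the integral on the right is an entire function of $y$. This
entire function equals $\sqrt{2\pi}\,\cF G_\tau$ for $y>0$, hence everywhere.
This proves (\ref{slice}).

We next show by induction on $N$ that, for $\la$ in the domain (\ref{dom}),
\beq
\int f\,\Phi_{\la,\ep}\,\dd m_N=\sum_\eta S_{\ep\eta}(\la)
\int g(p)\,\Phi_{\la+\kappa,\eta}(1/p)\,\dd m_N(p).\label{weak}
\eeq
The case $N=0$ is trivial. By (\ref{rec}) and (\ref{int}), the left side equals
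\[
\int(\ep_Nu)_+^{\la_N}Y(u)\,\dd u,\qquad
Y(u)=\int(\cR f)(y,u)\,\Phi_{\la',\ep'}(y)\,\dd m_{N-1}(y).
\]
The multiple integral converges absolutely, with or without the factor
$(\ep_Nu)_+^{\la_N}$, because all exponents of the $d_m$ have nonnegative real
parts. By interlacing, $\Phi_{\la',\ep'}(y)$ vanishes unless $y$ and $\ep'$ have
the same number of negative entries. Therefore, with
$\eta_N=\operatorname{sgn}\tau$,
\[
\prod_j(iy_j/\tau)^\beta\,\Phi_{\la',\ep'}(y)
=|\tau|^{1-\kappa}\,e^{i\pi\beta\eta_N\tr\ep'/2}\,\Phi_{\la'+\beta,\ep'}(y).
\]
Now use (\ref{slice}), and apply the induction hypothesis to $G_\tau$. For
$\widehat Y(\tau)=\int e^{-i\tau u}Y(u)\,\dd u$ this gives
\begin{multline}
\widehat Y(\tau)=\sqrt{2\pi}\,|\tau|^{1-\kappa}\,
e^{i\pi\beta\eta_N\tr\ep'/2}\\
\times\sum_{\eta'}S_{\ep'\eta'}(\la'+\beta)
\int G_\tau(p')\,\Phi_{\la'+\kappa,\eta'}(1/p')\,\dd m_{N-1}(p').\label{Yhat}
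\end{multline}
So $\widehat Y$ has compact support. By (\ref{G}) for $|g|$ and (\ref{rec}),
\[
\int|\tau|^{-\re\la_N-1}|\widehat Y(\tau)|\,\dd\tau
\le C\sum_\eta\int|g(p)|\,\Phi_{\re\la+\kappa,\eta}(1/p)\,\dd m_N(p)<\infty.
\]
The Fourier inversion formula gives
\[
\int(\ep_Nu)_+^{\la_N}e^{-\delta|u|}Y(u)\,\dd u
=\frac{\Gamma(\la_N+1)}{2\pi}
\int(\delta-i\ep_N\tau)^{-\la_N-1}\,\widehat Y(\tau)\,\dd\tau .
\]
We may let $\delta\to0$ by dominated convergence. The power tends to
$|\tau|^{-\la_N-1}e^{i\pi\ep_N\eta_N(\la_N+1)/2}$. Insert (\ref{Yhat}), and use
(\ref{G}) and (\ref{rec}) once more. The numbers $\ell_j$ formed from
$\la'+\beta$ in $N-1$ variables are $\ell_1,\dots,\ell_{N-1}$, and
$\ell_N=\la_N$. So the constants combine to (\ref{SA}), and (\ref{weak})
follows.

Finally we treat the set $\det p=0$ by the argument of Sato and Shintani
\cite{SS}. Let $X_\la$ be the difference of the two sides of (\ref{FE}). By
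(\ref{weak}), (\ref{inv}) and analytic continuation, this symmetric
distribution is supported in $\det p=0$. From (\ref{Frel}), (\ref{Cayley}) and
$S_{\ep\eta}(\la)=\prod_j(i\ep_j\eta_j\ell_j)\,S_{\ep\eta}(\la-1)$ we get
\[
\det p\;X_\la=\prod_j(i\ep_j\ell_j)\;X_{\la-1}.
\]
For $\la$ in a small ball without poles the orders of the $X_\la$ are bounded,
so $\det p^{\,n}X_\la=0$ for a fixed $n$. Hence $X_{\la-n}=0$ for $\la$ in an
open set, and $X_\la$ vanishes identically. This completes the proof of
(\ref{FE}).

We now take $\la=i\nu-\rho-\kappa/2$ with distinct real $\nu_j$. Then
$\ell_j=i\nu_j-\frac12$, so neither side of (\ref{FE}) has a pole. Define
\beq
|\nu,\ep\rangle_{\rm out}=\Phi_{\la,\ep}(A^+)|0\rangle_+,\qquad
|\nu,\eta\rangle_{\rm in}
=\Phi_{-\la^\rev-\kappa,\,\eta^\rev}(A^-)|0\rangle_-.
\eeq
At these $\la$, each factor of the product in (\ref{SA}) is a unitary
$2\times2$ matrix in $(\ep_j,\eta_j)$. Consider
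$\sum_\eta S_{\ep\eta}\overline{S_{\tilde\ep\eta}}$. The first exponential in
(\ref{SA}) does not involve $\eta_1$, so the sum over $\eta_1$ forces
$\ep_1=\tilde\ep_1$. Then $\eta_2$ drops out of the product of the two
exponentials, and so on. Thus $S$ is unitary. Applying $U^{-1}$ to (\ref{FE})
and using (\ref{U2}), we obtain our second result.

\medskip
{\it The states $|\nu,\ep\rangle_{\rm out}$ and $|\nu,\eta\rangle_{\rm in}$ of
the inverted $A_{N-1}$-type model are eigenfunctions of $\hDel_{\rm c}(\xi)$
with eigenvalue $\prod_j(\xi+i\nu_j-\frac12)$, and their energy is $\tr\nu$.
They are connected by the unitary matrix {\rm(\ref{SA})}:
\beq
|\nu,\ep\rangle_{\rm out}=\sum_\eta S_{\ep\eta}\,|\nu,\eta\rangle_{\rm in},
\qquad
|S_{\ep\eta}|^2=\prod_{j=1}^N\frac1{1+e^{2\pi\ep_j\eta_j\nu_j}}.\label{prob}
\eeq}

The meaning of the signs can be read off from (\ref{def}). Let $\la$ be real
and satisfy (\ref{dom}), and let $x_j=\eta_jR^{N-j}$ with $R\to\infty$. By
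(\ref{step}), $e_r(y)/(x_1\cdots x_r)\to w_{r+1}+\dots+w_N$. So, after
numbering the $y_r$ by decreasing modulus, $y_r/x_r$ has a positive limit that
does not depend on $\eta$. By iteration the same is true of
$d_m/(x_1\cdots x_m)$, which is bounded by interlacing. Hence
\[
\Phi_{\la,\ep}(x)\prod_j|x_j|^{-\la_j}\longrightarrow
C(\la)\,\delta_{\ep\eta},\qquad C(\la)>0.
\]
Thus $\ep_j$ is the sign of the coordinate that carries the exponent $\la_j$,
and the $2^N$ functions have a common normalization. They are linearly
independent for generic $\la$, so (\ref{FE}) determines $S$. The factors in
(\ref{prob}) are the one-particle probabilities of transmission
($\ep_j=-\eta_j$) and reflection ($\ep_j=\eta_j$). The interaction enters $S$
only through the first exponential in (\ref{SA}).

For $\beta=\frac12,1,2$ the $d_m$ are distributed as the principal minors of a
random real, complex or quaternionic Hermitian matrix with spectrum $x$. In
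these cases (\ref{FE}) is the radial part of the known local functional
equation for those minors \cite{Sa,SF,Na}. For type $A$ we do not claim a
completeness relation such as (\ref{Parseval}). Already for $N=2$, the second
integral contains a potential proportional to $-\beta(\beta-1)/\cosh^2$ in the
sector $x_1x_2<0$, which has bound states when $\beta>1$. These have complex
$\nu$, where (\ref{FE}) continues to hold as a meromorphic identity.

To summarize, the operator construction of an orthogonal basis for the
$B_N$-type model works for both signs of the harmonic term. For the repulsive
sign it also yields the exact scattering data of types $B_N$ and $A_{N-1}$.
The recursions (\ref{ker}) and (\ref{slice}) take the place of matrix
integrals, so no restriction on $\beta>0$ is needed.

\section*{Appendix}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

We work out two cases in which the formulas can be checked directly.

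For $N=1$ we have $\Phi_\la(z)=z^\la$ and $b=2c=\gamma+\frac12$. The series
(\ref{L}) is Kummer's function, and
\beq
\Psi_\nu(x)=e^{ix^2/2}\,{}_1F_1(c-i\nu;2c;-ix^2).
\eeq
This is the regular solution of $\Psi''+(2\gamma/x)\Psi'+(x^2+4\nu)\Psi=0$.
The measure in (\ref{Parseval}) is
\beq
\frac{2^{2c}\,e^{\pi\nu}\,|\Gamma(c+i\nu)|^2}{2\pi\,\Gamma(2c)^2}\,\dd\nu .
\eeq
For $\gamma=0$ and $\nu\to+\infty$ it behaves as $(\sqrt2/\pi)\,\dd k$ with
$k=2\sqrt\nu$. This is the measure of the cosine transform on
$L^2(\R_+,\sqrt2\,\dd x)$, as one expects high above the barrier. In type $A$,
(\ref{FE}) reduces to the classical Fourier transform
\beq
\cF(\ep x)_+^\la=\frac{\Gamma(\la+1)}{\sqrt{2\pi}}\sum_{\eta=\pm1}
e^{i\pi\ep\eta(\la+1)/2}\,(\eta p)_+^{-\la-1},\label{one}
\eeq
and (\ref{prob}) gives Kemble's transmission probability
$(1+e^{-2\pi\nu})^{-1}$.

The two-body phase can be checked for $N=2$ and $\beta=1$. Here $y$ is uniform
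between $x_1$ and $x_2$, and
\beq
\Phi_{\la,\ep}(x)=\frac{\ep_1\det\big[(\ep_jx_k)_+^{\ell_j}\big]_{j,k}}
{(\ell_1-\ell_2)(x_1-x_2)},\qquad
K(x,ip)=\frac{\det\big[e^{ix_jp_k}\big]_{j,k}}{i(x_1-x_2)(p_1-p_2)}.
\label{two}
\eeq
So $\cF$ acts on the numerator of $\Phi_{\la,\ep}$ as $1/i$ times the ordinary
Fourier transform, which is given by (\ref{one}). When the result is expressed
through $\Phi_{-\la^\rev-2,\eta^\rev}$, the exchange of the two rows and the
prefactor in (\ref{two}) contribute $-\eta_2$. The total extra factor is
$i\ep_1\eta_2=e^{i\pi\ep_1\eta_2/2}$, in agreement with (\ref{SA}).

\end{document}
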